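\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\hJ}{\widehat{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of Identifiability in Blind Deconvolution\\ with Subspace or Sparsity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blind deconvolution (BD) asks for two unknown vectors in $\bbC^n$ when only their circular convolution is observed. Li, Lee, and Bresler proved that vectors from generic subspaces of dimensions $m_1$ and $m_2$ are determined up to scaling if $n\geq m_1m_2$. They also proved that, when one basis has a sub-band structure, the optimal number $m_1+m_2-1$ of passband frequencies is enough. We give short proofs of these theorems and of their versions with sparsity. In the sub-band case, a competing solution produces a linear relation among $m_1+m_2-1$ vectors, and these vectors are independent for almost all bases. The only tool beyond elementary linear algebra is that a nonzero polynomial is nonzero almost everywhere. For an $s_1$-sparse signal, the same proof lowers the sub-band sample complexity from $2s_1+m_2-1$ to $s_1+m_2$, which we show to be exact when the sub-bands partition the spectrum. An unknown support thus costs one sample instead of a factor of $2$.
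\end{abstract}

\section{Introduction}
In blind deconvolution (BD), one observes the convolution of a signal with a filter, and neither factor is known. Removing an unknown blur from an image \cite{Kundur} and decoding a message sent over an unknown channel \cite{Ahmed} are two instances. A vector can be factored as a convolution in many ways, so recovery depends on prior information. The usual assumption is that each factor lies in a known subspace, or is sparse over a known dictionary. The basic question is then how many samples make the factorization unique up to scaling.

One approach is to ``lift'' BD to the recovery of a rank-$1$ matrix from linear measurements. Ahmed et al.\ \cite{Ahmed} and Ling and Strohmer \cite{LingBiconvex} used it to prove that convex programs succeed with high probability under random subspace and sparsity models. Choudhary and Mitra \cite{Choudhary} used it to show that sparsity over the standard basis does not ensure uniqueness.

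Li, Lee, and Bresler \cite{LLB} gave conditions that hold for almost all bases or frames. For generic subspaces of dimensions $m_1$ and $m_2$ in $\bbC^n$, their condition is $n\geq m_1m_2$, with analogues under sparsity. Its three versions rest on three rank lemmas, the last of which splits the lifted matrix into seven blocks. Their central and optimal result \cite[Theorem 4.2]{LLB} concerns a filter basis with a sub-band structure, and requires only a total bandwidth of $m_1+m_2-1$. That proof separates the signal from the filter by a criterion from \cite{LLBbip}. It then projects onto the orthogonal complement of the true coefficient vector, attaches a subspace of this complement to each band, and appeals to the general position of the resulting subspaces.

The generic bounds were later reduced to order $m_1+m_2$, by Li et al.\ \cite{LLBmin} using Minkowski dimension, and by Kech and Krahmer \cite{Kech} using algebraic geometry. Gesmundo et al.\ \cite{Gesmundo} treat structured measurements of general algebraic varieties. These results need generic measurements, whereas sub-band structured bases with $m_2\geq 2$ form a set of measure zero. The original argument is the only proof of the sub-band theorems for BD that we know of.

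Several ideas used below are known. Inverting unknown gains to obtain linear equations is standard in blind calibration \cite{Balzano,Bilen,LingLS}, and \cite[Appendix B]{LLB} uses it for the necessary conditions. The same linear system appears in multiple view geometry, with bands in the role of cameras \cite[Chapter 17]{Hartley}; see \cite{Ito} for an algebro-geometric study in arbitrary dimension. Certifying generic rank by one example is the method of \cite{Harikumar} and of \cite[Appendix A]{LLB}. Finally, it is familiar in compressed sensing that one fixed $s$-sparse vector needs only $s+1$ generic measurements, rather than $2s$ \cite{Baron}.

In this paper, we prove all five identifiability theorems of \cite{LLB}, and its necessary conditions, without relying on any cited result. The sub-band proof consists of one linear relation, equation \eqref{eq:relation}, and the observation that the vectors in it can be made independent by extending a basis (Lemma \ref{lem:subband}). It identifies the signal and the filter together, and needs no projections, no duality, and no general position claim about derived subspaces. Counting the terms in the relation also gives an exact sample complexity for sparse signals, which appears to be new. Section \ref{sec:problem} sets up the problem. Section \ref{sec:generic} treats generic bases or frames, with one lemma in place of three. Section \ref{sec:subband}, which can be read independently of Section \ref{sec:generic}, treats sub-band structured bases. Section \ref{sec:conclusions} contains closing remarks.

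\section{Problem Statement}\label{sec:problem}
\subsection{Notations}
Our notation follows \cite{LLB}, and theorem numbers cited from that paper refer to its arXiv version. Entries, rows, and columns are written $x^{(j)}$, $D^{(j,:)}$, and $D^{(:,k)}$. The set of indices at which $x$ is nonzero is $\supp(x)$, and its size is $\|x\|_0$. A vector with no zero entry is called \emph{non-vanishing}. We write $e_i$ for a standard basis vector and $\mathbf{1}$ for a vector of ones. The symbols $\circledast$, $\odot$, and $./$ stand for circular convolution, entrywise product, and entrywise division. With $F_n$ the unitary discrete Fourier transform (DFT) matrix, we put $\wD=F_nD$ and $\wE=F_nE$. ``Almost all'' refers to Lebesgue measure.

\subsection{Blind Deconvolution}
Let $D\in\bbC^{n\times m_1}$ and $E\in\bbC^{n\times m_2}$ be known. The signal is $Dx_0$ and the filter is $Ey_0$, for unknown nonzero vectors $x_0\in\Omega_\calX$ and $y_0\in\Omega_\calY$. From $z=(Dx_0)\circledast(Ey_0)$, we wish to solve
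\[
\text{(BD)}\qquad \text{find } (x,y)\in\Omega_\calX\times\Omega_\calY \quad\text{such that}\quad (Dx)\circledast(Ey)=z.
\]
There are three choices of constraint sets, with $1\leq s_1\leq m_1$ and $1\leq s_2\leq m_2$:
\begin{enumerate}
\item \emph{(Subspace Constraints)} $\Omega_\calX=\bbC^{m_1}$ and $\Omega_\calY=\bbC^{m_2}$.
\item \emph{(Mixed Constraints)} $\Omega_\calX=\{x:\|x\|_0\leq s_1\}$ and $\Omega_\calY=\bbC^{m_2}$.
\item \emph{(Sparsity Constraints)} $\Omega_\calX=\{x:\|x\|_0\leq s_1\}$ and $\Omega_\calY=\{y:\|y\|_0\leq s_2\}$.
\end{enumerate}
In \cite{LLB}, rank and spark conditions on $D$ and $E$ make uniqueness of $(x,y)$ equivalent to uniqueness of $(Dx,Ey)$. The theorems there and here concern $(x,y)$, and we do not need those conditions.

Since $F_n(u\circledast v)=\sqrt{n}\,(F_nu)\odot(F_nv)$, the equation in (BD) is equivalent to
\begin{equation}\label{eq:fourier}
(\wD x)\odot(\wE y)=(\wD x_0)\odot(\wE y_0).
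\end{equation}
Because $F_n$ is invertible, we may construct examples by specifying $\wD$ and $\wE$ instead of $D$ and $E$.

\subsection{Identifiability up to Scaling}
Multiplying $x$ by a nonzero scalar and dividing $y$ by the same scalar changes neither the constraints nor the measurement. Uniqueness is therefore understood as follows.

\begin{definition}
The pair $(x_0,y_0)$ is \emph{identifiable up to scaling} if each solution of (BD) equals $(\sigma x_0,y_0/\sigma)$ for some nonzero $\sigma\in\bbC$.
\end{definition}

All our statements about almost all matrices come from one standard fact, whose proof is recalled in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:poly}
Consider finitely many vectors whose entries are polynomials in $\theta\in\bbC^N$. If they are linearly independent for one $\theta$, then they are linearly independent for almost all $\theta$.
\end{lemma}

\section{Blind Deconvolution with Generic Bases or Frames}\label{sec:generic}
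We begin with the case in which both $D$ and $E$ are generic. Define the lifted linear map $\calG:\bbC^{m_1\times m_2}\to\bbC^n$ by
\[
\calG(M)^{(j)}=\wD^{(j,:)}\,M\,\bigl(\wE^{(j,:)}\bigr)^T,\qquad 1\leq j\leq n.
\]
Then \eqref{eq:fourier} reads $\calG(xy^T-x_0y_0^T)=0$. By a suitable choice of the two rows, each frequency can be made to read any one entry of $M$. This gives the following lemma (see Appendix \ref{app:lemmas}). Its case $n\geq m_1m_2$ is the known almost sure full rank of a Khatri--Rao product \cite{Jiang}.

\begin{lemma}\label{lem:generic}
For almost all $D$ and $E$, the only matrix $M$ with $\calG(M)=0$ and at most $n$ nonzero entries is $M=0$.
\end{lemma}

Theorems 3.4--3.6 of \cite{LLB} now follow together.

\begin{theorem}\label{thm:generic}
Assume $n\geq m_1m_2$ under subspace constraints, $n\geq 2s_1m_2$ under mixed constraints, or $n\geq 2s_1s_2$ under sparsity constraints. Then for almost all $D$ and $E$, every pair of nonzero vectors $(x_0,y_0)\in\Omega_\calX\times\Omega_\calY$ is identifiable up to scaling.
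\end{theorem}
\begin{proof}
If $(x,y)$ is a solution, then $M=xy^T-x_0y_0^T$ satisfies $\calG(M)=0$, and has at most $m_1m_2$, $2s_1m_2$, or $2s_1s_2$ nonzero entries, respectively. By Lemma \ref{lem:generic}, $xy^T=x_0y_0^T$. The factors of a rank-$1$ matrix are unique up to scaling.
\end{proof}

\section{Blind Deconvolution with a Sub-band Structured Basis}\label{sec:subband}
We now fix $E$ and let only $D$ be generic. The following is \cite[Definition 4.1]{LLB}, phrased in terms of the rows of $\wE$.

\begin{definition}
For $1\leq k\leq m_2$, the \emph{passband} $\hJ_k$ is the set of frequencies $j$ for which $\wE^{(j,k)}$ is the only nonzero entry in row $j$ of $\wE$. Its size $\ell_k$ is the \emph{bandwidth}. The matrix $E$ is a \emph{sub-band structured basis} if no passband is empty.
\end{definition}

An equalizer with one adjustable gain per band is the typical example. The supports of the columns of $\wE$ may overlap, but the passbands are disjoint. Let $L=\ell_1+\cdots+\ell_{m_2}$ be the total bandwidth, and index $\bbC^L$ by the frequencies in the passbands. Let
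\[
A=[a_1,\ldots,a_{m_1}]\in\bbC^{L\times m_1}
\]
consist of the rows of $\wD$ at these frequencies. We cut the vector $b=Ax_0$ into its bands:
\[
b=b_1+\cdots+b_{m_2},\qquad\text{where $b_k$ equals $b$ on $\hJ_k$ and is zero elsewhere.}
\]

\begin{lemma}\label{lem:subband}
Let $E$ be a sub-band structured basis, and fix $x_0$ and an index $p\in\supp(x_0)$. For almost all $D$, any $L$ or fewer of the $m_1+m_2-1$ vectors
\[
a_i\quad(i\neq p),\qquad b_1,\ldots,b_{m_2}
\]
are linearly independent. In particular, no $b_k$ is zero.
\end{lemma}
\begin{proof}
The vectors are linear in $D$, and there are finitely many selections. By Lemma \ref{lem:poly}, it is enough to make a given selection independent for one $A$. We can prescribe $b$ and the $a_i$ with $i\neq p$ freely, because $b=\sum_i x_0^{(i)}a_i$ can then be solved for $a_p$. Take $b=\mathbf{1}$. The $b_k$ are then nonzero with disjoint supports, hence independent. Extend the selected $b_k$ to a basis of $\bbC^L$, and let the selected $a_i$ be distinct members of the added vectors.
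\end{proof}

We can now prove the main theorem, \cite[Theorem 4.2]{LLB}, with an exceptional set that does not depend on $y_0$.

\begin{theorem}[Subspace Constraints]\label{thm:main}
Let $E$ be a sub-band structured basis with $L\geq m_1+m_2-1$, and let $x_0\neq 0$. For almost all $D$, the pair $(x_0,y_0)$ is identifiable up to scaling for every non-vanishing $y_0$.
\end{theorem}
\begin{proof}
Pick $p\in\supp(x_0)$, take $D$ as in Lemma \ref{lem:subband}, and let $(x,y)$ be a solution. At a frequency $j\in\hJ_k$, we cancel the nonzero factor $\wE^{(j,k)}$ from \eqref{eq:fourier} and get
\begin{equation}\label{eq:band}
y^{(k)}\,(Ax)^{(j)}=y_0^{(k)}\,b^{(j)}.
\end{equation}
Since $y_0^{(k)}b_k\neq 0$, this forces $y^{(k)}\neq 0$. With $w=y_0./y$, the equations \eqref{eq:band} combine into
\begin{equation}\label{eq:linear}
Ax=\sum_{k}w^{(k)}b_k.
\end{equation}
Put $\sigma=x^{(p)}/x_0^{(p)}$ and $h=x-\sigma x_0$, so that $h^{(p)}=0$. Subtracting $\sigma Ax_0=\sigma\sum_k b_k$ from \eqref{eq:linear} gives
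\begin{equation}\label{eq:relation}
\sum_{i\neq p}h^{(i)}a_i=\sum_{k}\bigl(w^{(k)}-\sigma\bigr)b_k.
\end{equation}
This relation involves $m_1+m_2-1\leq L$ vectors, so by Lemma \ref{lem:subband} all its coefficients are zero. Hence $x=\sigma x_0$ and $w=\sigma\mathbf{1}$. As $w$ is non-vanishing, $\sigma\neq 0$ and $y=y_0/\sigma$.
\end{proof}

For a sparse signal, \cite[Theorem 4.3]{LLB} requires $L\geq 2s_1+m_2-1$. Choosing the index $p$ according to the competing solution gives the next theorem, which contains that result because $s_1\leq 2s_1-1$.

\begin{theorem}[Mixed Constraints]\label{thm:mixed}
Let $E$ be a sub-band structured basis with $L\geq s_1+m_2$, and let $x_0\neq 0$ with $\|x_0\|_0\leq s_1$. For almost all $D$, the pair $(x_0,y_0)$ is identifiable up to scaling for every non-vanishing $y_0$.
\end{theorem}
\begin{proof}
Take $D$ as in Lemma \ref{lem:subband} for all of the finitely many $p\in\supp(x_0)$, and let $(x,y)$ be a solution. The derivation of \eqref{eq:relation} is valid for each such $p$. If $x^{(p)}=0$ for one of them, use that $p$; then $\sigma=0$ and $h=x$. Otherwise $\supp(x_0)\subseteq\supp(x)$, and we use any $p$. In both cases $\supp(h)\subseteq\supp(x)$, so \eqref{eq:relation} has at most $s_1+m_2\leq L$ nonzero coefficients. By Lemma \ref{lem:subband} it has none, and we conclude as before.
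\end{proof}

The proofs also cover a nonzero $y_0$ with some zero entries, provided that $L$ and $m_2$ in the sample complexities count only the bands $k\in\supp(y_0)$. Applied to these bands, the argument gives $x=\sigma x_0$ with $\sigma\neq0$, and $y^{(k)}=y_0^{(k)}/\sigma$ for $k\in\supp(y_0)$. On every other band, \eqref{eq:band} becomes $\sigma y^{(k)}b_k=0$, so $y^{(k)}=0$ for almost all $D$.

It remains to see that the sample complexities cannot be lowered. As in \cite{LLB}, we consider the case in which the passbands partition $\{1,\ldots,n\}$, so that $L=n$. The first statement below is Proposition 4.4 and Corollary 4.5 of \cite{LLB}. The second gains the last sample under mixed constraints. Both are proved in Appendix \ref{app:necessary}.

\begin{proposition}\label{pro:all}
Let $E$ be a sub-band structured basis with $L=n$, let $D$ be arbitrary, and let $y_0$ be non-vanishing. If $(x_0,y_0)$ is identifiable up to scaling, then $n\geq m_1+m_2-1$ under subspace constraints, and $n\geq s_1+m_2-1$ under mixed constraints.
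\end{proposition}

\begin{proposition}\label{pro:sharp}
Under mixed constraints with $s_1<m_1$, let $E$ be a sub-band structured basis with $L=n<s_1+m_2$, and fix a nonzero $x_0\in\Omega_\calX$. For almost all $D$, there is no non-vanishing $y_0$ for which $(x_0,y_0)$ is identifiable up to scaling.
\end{proposition}

When the passbands partition the spectrum, the exact threshold for almost all $D$ is therefore $m_1+m_2-1$ under subspace constraints, and $s_1+m_2$ under mixed constraints with $s_1<m_1$.

\section{Conclusions}\label{sec:conclusions}
The identifiability theorems of Li, Lee, and Bresler follow from two statements of linear independence, each verified on a simple example. For generic bases or frames, each frequency reads one entry of the lifted matrix. For a sub-band structured basis, the bands of the true signal have disjoint supports, and all columns of $A$ but one are free to complete them to an independent set. Counting terms gives the sample complexities, including the exact value $s_1+m_2$ for a sparse signal.

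Theorem \ref{thm:generic} recovers the generic bounds of \cite{LLB}, not the later bounds of order $m_1+m_2$ in \cite{LLBmin,Kech}. The sub-band proof uses only the passbands, and our necessary conditions assume that there are no other frequencies. It would be interesting to determine the exact threshold for a given pattern of overlapping sub-bands.

\appendix
\section{Proofs of Lemmas \ref{lem:poly} and \ref{lem:generic}}\label{app:lemmas}
\begin{proof}[Proof of Lemma \ref{lem:poly}]
Use the vectors as the columns of a matrix. One of its maximal minors is nonzero at the given point, and is thus a nonzero polynomial $f(\theta)$. The vectors are independent wherever $f\neq0$. The zero set of $f$ has measure zero, by induction on $N$. For $N=1$ it is finite. For $N>1$, view $f$ as a polynomial in the last variable. One of its coefficients is a nonzero polynomial in the other variables, and so is nonzero for almost all of their values. For these values $f$ has finitely many roots in the last variable, and Fubini's theorem applies.
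\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
Fix distinct positions $(i_1,k_1),\ldots,(i_r,k_r)$ with $r\leq n$. For $j\leq r$, choose $\wD^{(j,:)}=e_{i_j}^T$ and $\wE^{(j,:)}=e_{k_j}^T$. Then $\calG(M)^{(j)}=M^{(i_j,k_j)}$, so the $r$ vectors $\calG(e_{i_j}e_{k_j}^T)$ are independent. By Lemma \ref{lem:poly}, they are independent for almost all $D$ and $E$. That is, no nonzero matrix supported on these positions lies in the nullspace of $\calG$. There are finitely many sets of positions.
\end{proof}

\section{Proofs of the Necessary Conditions}\label{app:necessary}
When $L=n$, the equations \eqref{eq:band} account for all of \eqref{eq:fourier}. Hence, if $x\in\Omega_\calX$ and a non-vanishing $w$ satisfy \eqref{eq:linear}, then $(x,y_0./w)$ solves (BD). This solution equals $(\sigma x_0,y_0/\sigma)$ only if $(x,w)=\sigma(x_0,\mathbf{1})$.

\begin{proof}[Proof of Proposition \ref{pro:all}]
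Under subspace constraints, \eqref{eq:linear} is a homogeneous system of $n$ linear equations in the $m_1+m_2$ unknowns $(x,w)$, and $(x_0,\mathbf{1})$ solves it. If $n<m_1+m_2-1$, it has a solution $(x_1,w_1)$ that is not a multiple of $(x_0,\mathbf{1})$. For small $\varepsilon\neq 0$, the solution $(x_0+\varepsilon x_1,\mathbf{1}+\varepsilon w_1)$ is not such a multiple either, and its second component is non-vanishing. So $(x_0,y_0)$ is not identifiable up to scaling. Under mixed constraints, restrict $x$ to $s_1$ indices that contain $\supp(x_0)$ and argue in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:sharp}]
Pick $p\in\supp(x_0)$ and take $D$ as in Lemma \ref{lem:subband}. Since $1\leq n-m_2+1\leq s_1\leq m_1-1$, we can choose a set $K$ of $n-m_2+1$ column indices with $p\notin K$. The $n+1$ vectors $a_i$ ($i\in K$) and $b_1,\ldots,b_{m_2}$ in $\bbC^n$ are dependent, so \eqref{eq:linear} has a nonzero solution $(x,w)$ with $\supp(x)\subseteq K$. Any $n$ of these vectors are independent, so all $n+1$ coefficients are nonzero, and $w$ is non-vanishing. Thus $(x,y_0./w)$ solves (BD). Because $x^{(p)}=0\neq x_0^{(p)}$, the vector $x$ is not a nonzero multiple of $x_0$.
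\end{proof}

\end{document}
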